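\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Local Hawking Effect to All Orders in the Distance from the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary local quantum field, free or interacting, near a horizon of a smooth spacetime, and assume that its two-point function has positive frequency at short distances. We find that the field just outside the horizon obeys the Kubo--Martin--Schwinger relation at the Hawking temperature with every later exterior observable, up to an error smaller than any power of the distance from the horizon. No symmetry, field equation, analyticity or asymptotic condition is used. Where two horizons cross, the same holds for all correlation functions, provided that the state is stationary or has a short-distance expansion. For stationary states the error estimate is optimal in general, and the error is zero if the field is linear.
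\end{abstract}

\maketitle

It is generally accepted that the thermal radiation of a black hole \cite{haw} originates in the short-distance behavior of the quantum state at the horizon \cite{unruh,dr,fh,gms}. One should then be able to establish the effect from a small neighborhood of the horizon alone. Peltola \cite{pel} did this for the metrics
\be \label{eq:ds} ds^2=-F(r)\,d\tau^2+\frac{dr^2}{F(r)}+dL_\perp^2 ,
\ee
and obtained Planck's distribution at the temperature $|F'(r_i)|/4\pi$ near a simple zero $r_i$ of $F$. He used a free massless field and discarded the transverse degrees of freedom. He also dropped a potential term, and suggested that this term could make the spectrum of a small black hole nonthermal.

The rigorous results fall into two groups. The local ones concern the leading term of a scaling limit, and assume that the leading singularity of the two-point function is that of a free field. They go back to Haag, Narnhofer and Stein \cite{hns}. Moretti and Pinamonti \cite{mp} treated local Killing horizons, with a one-loop extension in Rindler space \cite{cmp}, and Kurpicz, Pinamonti and Verch \cite{kpv} treated spherically symmetric trapping horizons. The exact results need much more structure. Kay and Wald \cite{kw} consider invariant quasifree states of a linear field on a globally hyperbolic spacetime with a wedge reflection. Theorems that allow interactions use a translation symmetry with positive generator \cite{bw,sew}, or analyticity in de Sitter space \cite{bem}. The use of such analytic methods on nonanalytic spacetimes is listed as an open problem in Ref.~\cite{sorce}.

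In this paper we shall see that thermality holds to all orders in the distance from the horizon, for any local field and without any symmetry of the metric. We use the continuation to imaginary time that underlies Refs.~\cite{unruh,dr,bw}, but we apply it to the test functions, so that neither the metric nor the state has to be analytic. The main result is the estimate (\ref{eq:main}). For stationary states it yields detailed balance at sharp frequencies, Eq.~(\ref{eq:tv}).

Our starting point is a Hermitian field $\phi$ on a smooth, strongly causal spacetime of dimension $d\ge2$. It is an operator-valued distribution on an invariant domain containing the state vector $\Omega$; mixed states are included through the GNS representation. The field may be elementary or composite, and causally disjoint observables are assumed to commute. We work in a chart, absorb the volume density in $\phi$, and write
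\[ \Phi(h)=\phi(h)\Omega,\qquad e_k(x)=e^{-ik\cdot x},\qquad \hat h(k)=\int d^dx\,h(x)e^{ik\cdot x}. \]
A nonzero covector is called forward if it is nonnegative on all future-directed vectors. We say that the state is \emph{regular} at a point $p$ if, for every closed cone $\Gamma$ containing no forward covector at $p$, there is a cutoff function $\chi$, equal to one near $p$, such that
\be \label{eq:reg} \|\Phi(\chi e_k)\|\le C_N(1+|k|)^{-N}\qquad\text{for all }k\in\Gamma\text{ and all }N.
\ee
This is the microlocal spectrum condition for the two-point function, in the vector-valued form of Ref.~\cite{svw}. It holds in Hadamard states \cite{rad}, and it replaces the free-fall vacuum of Ref.~\cite{pel} by a condition on high frequencies only. For unrestricted $k$ the left side of Eq.~(\ref{eq:reg}) grows at most polynomially.

We shall treat two configurations together. The first is a \emph{single horizon}, by which we mean any smooth null hypersurface, such as the event horizon of a collapsing body. We take coordinates $x=(U,z)$ in which the horizon is $U=0$ and $U$ increases to the future. The exterior $R$ is the region $U<0$. We parametrize it, and define a scaling and a reflection, by
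\be \label{eq:single} x(t,z)=(-e^{-t},z),\qquad \delta_\rho x=(\rho U,z),\qquad jx=(-U,z).
\ee
The state is assumed regular on a compact piece $B$ of the horizon, and all test functions have their $z$-support in $B$.

The second configuration consists of the \emph{crossing horizons} through a spacelike surface $S$ of codimension two. Let $y$ be coordinates on $S$, and let $n_U,n_V$ be future null normals with inner product $-1/2$. We give the point $\exp_y(Un_U+Vn_V)$ the coordinates $x=(U,V,y)$. Now $R$ is the wedge $U<0<V$, and with $z=(s,y)$, $s>0$, we put
\be \label{eq:cross} x(t,z)=(-se^{-t},se^{t},y),\qquad \delta_\rho x=\rho x,\qquad jx=(-U,-V,y).
\ee
The state is assumed regular at the one point $p$ where $x=0$.

In both cases the time of the observers is $\tau=t/\kappa$. If $S$ is the bifurcation surface of a Killing field with surface gravity $\kappa$, then $\tau$ is the Killing time. For a single horizon it is a retarded time, with $U\propto-e^{-\kappa\tau}$. We measure frequencies in units of $\kappa$, so that the period $2\pi i$ in $t$ corresponds to the temperature $\kappa/2\pi$.

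The parameter $\rho$ measures the distance from the horizon. A number or a vector is called \emph{negligible} if it is $O(\rho^N)$ for every $N$ as $\rho\to0$, and $\simeq$ denotes equality up to a negligible term. Fix a cutoff $\chi$ that equals one near $B$ or $p$. For a Schwartz function $h$ let
\be \label{eq:phirho} \phi_\rho(h)=\int d^dx\,h(x)\,(\chi\phi)(\delta_\rho x),\qquad
\Phi_\rho(h)=\phi_\rho(h)\Omega=\int\frac{d^dk}{(2\pi)^d}\,\hat h(\delta_\rho k)\,\Phi(\chi e_k),
\ee
where $\delta_\rho$ rescales the same components of $k$ as of $x$. Since $\Phi$ has finite order on compact sets, $\|\Phi_\rho(h)\|$ is at most a negative power of $\rho$ times a Schwartz norm of $h$. A change of $\chi$ alters $\Phi_\rho(h)$ negligibly.

Let $Q$ be the set $\{k_U\ge0\}$ for a single horizon, and $\{k_U\ge0,\ k_V\ge0\}$ for crossing horizons. Our first task is to show that
\be \label{eq:key} \Phi_\rho(h)\simeq0\qquad\text{whenever }\hat h=0\text{ on }Q.
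\ee
Note that such an $\hat h$ vanishes to infinite order on the boundary of $Q$.

For a single horizon this follows from regularity alone. The covector $-dU$ is not forward. After a partition of unity in $z$, which preserves the condition on $\hat h$, we may therefore assume that Eq.~(\ref{eq:reg}) holds on a cone $\Gamma=\{k_U\le0,\ |k_z|\le c|k_U|\}$. Taylor's formula at $k_U=0$ gives, for all $N$ and $M$,
\be |\hat h(\rho k_U,k_z)|\le C_{N,M}\,\rho^N|k_U|^N(1+|k_z|)^{-M}.
\ee
Insert this in Eq.~(\ref{eq:phirho}). Inside $\Gamma$ the integral multiplying $\rho^N$ converges by Eq.~(\ref{eq:reg}). In the rest of the half-space $k_U<0$ we have $|k|\le C|k_z|$, and it converges for large $M$. This proves Eq.~(\ref{eq:key}).

Crossing horizons are more delicate. The complement of $Q$ now reaches the forward covectors $dU$ and $dV$, where Eq.~(\ref{eq:reg}) gives no uniform bound. We shall overcome this under either of two additional hypotheses.

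Suppose first that the state is \emph{stationary}, meaning that its two-point function is invariant under $\Lambda_t(U,V,y)=(e^{-t}U,e^tV,y)$ within the chart. Choose $\chi$ so that Eq.~(\ref{eq:reg}) holds on the half-space $k_U+k_V\le0$. Put $\chi_\rho(x)=\chi(x/\rho^{1/2})$ and $\epsilon=\rho^{1/8}$. The rapid decay of $h$ allows us to replace $\chi$ by $\chi_\rho$, so that
\be \label{eq:qint} \Phi_\rho(h)\simeq\int\frac{d^dq}{(2\pi\rho)^d}\,\hat h(q)\,\Phi(\chi_\rho e_{q/\rho}).
\ee
The vector in the integrand is bounded by $C\rho^{-m}(1+|q|)^m$ for some $m$. The region $|q|>1/\epsilon$ thus contributes negligibly. So does the region $q_U,q_V>-\epsilon$, which lies within $2\epsilon$ of $Q$.

There remain $|q|\le1/\epsilon$ and, say, $q_U\le-\epsilon$; the case $q_V\le-\epsilon$ is symmetric. Composition with $\Lambda_t$, where $e^t=\epsilon^2$, preserves the norm of the vector and turns $\chi_\rho e_{q/\rho}$ into $\chi'e_{k'}$. For small $\rho$,
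\be k'=\rho^{-1}\big(\epsilon^{-2}q_U,\ \epsilon^2q_V,\ q_y\big),\qquad k'_U+k'_V\le\rho^{-1}(\epsilon-\epsilon^{-1})\le-2/\rho .
\ee
The function $\chi'$ has the widths $\rho^{3/4}$, $\rho^{1/4}$ and $\rho^{1/2}$ in $U$, $V$ and $y$. It is therefore supported where $\chi=1$, and
\be \Phi(\chi'e_{k'})=\int\frac{d^dl}{(2\pi)^d}\,\widehat{\chi'}(l)\,\Phi(\chi e_{k'+l}).
\ee
For $|l|\le1/(2\rho)$ the $U$ and $V$ components of $k'+l$ add up to at most $-1/\rho$, and the integrand is negligible by Eq.~(\ref{eq:reg}). The remaining $l$ contribute negligibly because $|\widehat{\chi'}(l)|\le C_N(\rho^{3/4}|l|)^{-N}$. These bounds are uniform in $q$, which proves Eq.~(\ref{eq:key}). The constants are bounded by Schwartz norms of $h$, and the same constants serve for all points of $S$ near $p$.

Suppose instead that the state, which need not be stationary, has a \emph{short-distance expansion}. By this we mean that for every $N$ there are finitely many tempered distributions $W_a$ and functions $c_a$ such that, for each Schwartz function $h$,
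\be \label{eq:ope} \|\Phi_\rho(h)\|^2=\sum_ac_a(\rho)\,W_a(\bar h\otimes h)+O(\rho^N).
\ee
The $c_a$ are arbitrary, so logarithms and anomalous dimensions are allowed. If $\hat h$ has compact support disjoint from $Q$, then Eqs.~(\ref{eq:reg}) and (\ref{eq:phirho}) give $\Phi_\rho(h)\simeq0$ directly. Such functions are dense, in the Schwartz topology, among those with $\hat h=0$ on $Q$. The vectors $(W_a(\bar h\otimes h))_a$ of this dense class span a finite-dimensional space, which is closed. By continuity it contains the vector of every $h$ with $\hat h=0$ on $Q$. Hence the sum in Eq.~(\ref{eq:ope}) for such an $h$ is a fixed finite linear combination of sums that are $O(\rho^N)$. As $N$ is arbitrary, Eq.~(\ref{eq:key}) follows again.

Every Hadamard state has such an expansion (compare Ref.~\cite{hw}). Up to a remainder of any prescribed differentiability, its two-point function is a finite sum of terms $w(x,x')H(\zeta)$. Here $w$ is smooth, $\zeta$ is the initial tangent of the geodesic from $x$ to $x'$ in an orthonormal frame, and $H$ is a tempered distribution on Minkowski space, homogeneous up to logarithms. Take $x$ and $\zeta$ as integration variables and rescale both by $\rho$. Taylor expansion in $\rho$ of $w$, the Jacobian, the test functions and the remainder then gives Eq.~(\ref{eq:ope}).

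From now on we use only Eq.~(\ref{eq:key}) and locality. Let us call $f(t,z)$ a \emph{probe} if it has the following properties. It is smooth, it vanishes for $z$ outside a compact set, and it is entire in $t$. With all its derivatives it decays faster than any exponential of $|\mathrm{Re}\,t|$, uniformly on horizontal strips. A Gaussian in $t$ times a bump function in $z$ is an example. The translate $f^w(t,z)=f(t-w,z)$ is a probe for every complex $w$. We define the field measured by a probe in $R$, and its mirror image, by
\be \label{eq:probe} \phi_\rho[f]=\int dt\,dz\,f(t,z)\,(\chi\phi)\big(\delta_\rho x(t,z)\big),\qquad
\widetilde\phi_\rho[f]=\int dt\,dz\,f(t,z)\,(\chi\phi)\big(j\delta_\rho x(t,z)\big).
\ee
Both are of the form (\ref{eq:phirho}) with a Schwartz function $h$, because the Jacobian and the $x$-derivatives produce only powers of $e^{|t|}$.

Equations (\ref{eq:single}) and (\ref{eq:cross}) give $x(t+i\pi,z)=jx(t,z)$. They also give $\mathrm{Im}\,k\cdot x(t+i\theta,z)\ge0$ for $k\in Q$ and $0\le\theta\le\pi$. For $k\in Q$ we may therefore shift the contour, and we obtain
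\be \int dt\,dz\,f(t-i\pi,z)\,e^{ik\cdot x(t,z)}=\int dt\,dz\,f(t,z)\,e^{ik\cdot jx(t,z)}.
\ee
The two sides are the Fourier transforms of the test functions of $\phi_\rho[f^{i\pi}]$ and $\widetilde\phi_\rho[f]$. Hence Eq.~(\ref{eq:key}) implies
\be \label{eq:tunnel} \phi_\rho[f^{i\pi}]\,\Omega\simeq\widetilde\phi_\rho[f]\,\Omega .
\ee
This is the tunnelling relation between the two sides of the horizon, valid to all orders.

Applied to the conjugate probe, Eq.~(\ref{eq:tunnel}) reads $\phi_\rho[f^{-i\pi}]^*\Omega\simeq\widetilde\phi_\rho[f]^*\Omega$. Let $A$ be any operator such that $A\Omega$ and $A^*\Omega$ are defined. We take the inner product of the first relation with $A^*\Omega$ and of the second with $A\Omega$, subtract, and replace $f$ by $f^{i\pi}$. The result is
\be \label{eq:gen} \Big|\big\langle A\,\phi_\rho[f^{2\pi i}]\big\rangle-\big\langle\phi_\rho[f]\,A\big\rangle-\big\langle\big[A,\widetilde\phi_\rho[f^{i\pi}]\big]\big\rangle\Big|\le C_N\rho^N\big(\|A\Omega\|+\|A^*\Omega\|\big).
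\ee
The commutator vanishes if $A$ is causally disjoint from the support of the mirror field. For an event horizon this is so for every exterior observable that is not in the causal past of $\mathrm{supp}\,\chi$. For crossing horizons it is so for every observable in $R$ near $p$, since a future-directed causal curve can cross $U=0$ and $V=0$ only toward increasing values. Let us call these observables \emph{exterior}.

We have arrived at our main result. \emph{At a single horizon in a regular state, and at crossing horizons in a regular state that is stationary or has a short-distance expansion, every probe $f$ and every exterior observable $A$ satisfy}
\be \label{eq:main} \Big|\big\langle A\,\phi_\rho[f^{2\pi i}]\big\rangle-\big\langle\phi_\rho[f]\,A\big\rangle\Big|\le C_N\rho^N\big(\|A\Omega\|+\|A^*\Omega\|\big)
\ee
\emph{for all $N$, with constants independent of $A$.} This is the Kubo--Martin--Schwinger (KMS) relation at the temperature $\kappa/2\pi$. The observable may depend on $\rho$. For a collapsing body it could be a distant detector switched on at the retarded time $\kappa^{-1}\ln(1/\rho)$.

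At crossing horizons the operators $\phi_\rho[f]$ are themselves exterior. For any product of them, the norms on the right side of Eq.~(\ref{eq:main}) are bounded by a power of $1/\rho$. We may thus move the factors of a product from left to right one at a time, and find
\be \label{eq:npt} \big\langle\phi_\rho[f_1]\cdots\phi_\rho[f_n]\,A\big\rangle\simeq\big\langle A\,\phi_\rho[f_1^{2\pi i}]\cdots\phi_\rho[f_n^{2\pi i}]\big\rangle
\ee
for every such product $A$. So all correlation functions obey the KMS relation to all orders, although the hypotheses on the state concern only its two-point function.

The Planck factor is now easily exhibited. By Cauchy's theorem, $f$ is a probe precisely when $\check f(\omega,z)=\int dt\,e^{-i\omega t}f(t,z)$ has the same properties as a function of $\omega$. The translation by $2\pi i$ multiplies $\check f$ by $e^{2\pi\omega}$. Let $g$ be a probe whose spectrum vanishes at the Matsubara frequencies,
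\be \label{eq:mats} \check g(i\ell,z)=\int dt\,e^{\ell t}g(t,z)=0\qquad\text{for all integers }\ell .
\ee
Then $\check g/(e^{2\pi\omega}-1)$ defines a probe, which we denote by $ng$, and $g=(ng)^{2\pi i}-ng$. Equation (\ref{eq:main}) becomes
\be \label{eq:planck} \big\langle A\,\phi_\rho[g]\big\rangle\simeq\big\langle\big[\phi_\rho[ng],A\big]\big\rangle ,\qquad n_\omega=\frac1{e^{2\pi\omega}-1},
\ee
whenever the norms in Eq.~(\ref{eq:main}) grow at most like a power of $1/\rho$. The fluctuations are the response weighted by Planck's distribution.

Condition (\ref{eq:mats}) costs no frequency resolution, as the spectra $\sinh(\pi\omega)\,e^{-\sigma^2(\omega-\omega_0)^2}$ with large $\sigma$ show. Some condition of this kind is unavoidable. Adding a smooth classical function to $\phi$ leaves the commutator unchanged, but it shifts $\phi_\rho[g]$ by a power series in $\rho$ whose coefficients contain the integrals (\ref{eq:mats}).

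For a linear field at a single horizon, $A$ need not be later than the probe. Let $P\phi=0$, where $P$ is the wave operator plus smooth terms of lower order, and let the commutator be the canonical one. Choose $U$ so that all its level sets are null, and take $\mathrm{supp}\,\chi$ inside a causally convex, globally hyperbolic part of the chart. The retarded solution with the source $\delta(U-U_0)b(z)$ is a progressing wave $\theta(U-U_0)v_0+v_1$ \cite{fri}. Here $v_0$ is obtained by solving the transport equations on $U=U_0$ to all orders, and $v_1$ removes the smooth remainder. Both are smooth in $(x,U_0)$ and depend continuously on $b$. The advanced solution vanishes for $U>U_0$.

It follows that the commutator of the field at $U\ge0$ with the field at $U_0<0$, smeared in $z$, is smooth up to $U_0=0$. Taylor expansion in $U_0$ and Eq.~(\ref{eq:mats}) then show that the commutator in Eq.~(\ref{eq:gen}) is negligible for $A=\phi_\rho[g]^*$. Consequently
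\be \label{eq:occ} \big\langle\phi_\rho[g]^*\phi_\rho[g]\big\rangle\simeq\big[\phi_\rho[ng],\phi_\rho[g]^*\big].
\ee
The outgoing wave packets are thus occupied according to Planck's law to all orders, in every Hadamard state and at every smooth horizon. This is the all-order counterpart of the limiting spectra of Refs.~\cite{mp,kpv}.

Let us now return to general fields and consider detectors at crossing horizons. Take $f_\omega=b(z)\exp(i\omega t-t^2/2\sigma^2)$ with $b$ real. To lowest order in the coupling, a detector with gap $\omega$ is excited with a probability proportional to $\Pi(\omega)=\|\phi_\rho[f_\omega]\Omega\|^2$. For its mirror image the corresponding quantity is $\widetilde\Pi(\omega)=\|\widetilde\phi_\rho[f_{-\omega}]\Omega\|^2$, since $t$ runs backward in the opposite wedge. Completing the square gives $f_\omega^{i\pi}=e^{\pi\omega+\pi^2/2\sigma^2}f_{\omega+\pi/\sigma^2}$. Taking norms in Eq.~(\ref{eq:tunnel}) and shifting $\omega$, we obtain
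\be \label{eq:det} \Pi(\nu+\omega)\simeq e^{-2\pi\omega}\,\widetilde\Pi(\nu-\omega),\qquad\nu=\frac{\pi}{2\sigma^2}.
\ee
Replacing $\omega$ by $-\omega$ exchanges the detectors. The sum $\Pi+\widetilde\Pi$ therefore obeys detailed balance about $\nu$, with no correction of finite order from the curvature or from the state. The offset $\nu$ is an effect of the finite switching time (compare Ref.~\cite{fjl}), and it is present in the Minkowski vacuum as well.

In the stationary case we can pass to sharp frequencies. Assume that $\Lambda_t$ extends to a complete Killing flow, implemented by a unitary group $e^{itK}$ with $K\Omega=0$. Assume also that the orbits through $R$ are causally disjoint from those through $jR$. Let $A$ be localized on the former, and let $u(t,z)$ be smooth with compact support. Define finite measures $\mu_\pm$ by
\be \label{eq:mu} \big\langle A\,e^{itK}\phi_\rho[u]\big\rangle=\int e^{i\omega t}\,d\mu_+(\omega),\qquad
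\big\langle\phi_\rho[u]\,e^{-itK}A\big\rangle=\int e^{i\omega t}\,d\mu_-(\omega).
\ee

With $\gamma(t)=(2\pi)^{-1/2}e^{-t^2/2}$, the function $f=\int dt'\,\gamma(t')\,u^{t'}$ is a probe. For $|t'|\le\frac12\ln(1/\rho)$ and small $\rho$ the cutoff plays no role, and $\phi_\rho[u^{t'}]\Omega=e^{it'K}\phi_\rho[u]\Omega$. For all $t'$ both vectors are bounded by $C\rho^{-m}e^{m|t'|}$, so the Gaussian tails are negligible. Hence
\be \phi_\rho[f^w]\,\Omega\simeq e^{iwK-K^2/2}\,\phi_\rho[u]\,\Omega ,
\ee
and likewise for the conjugate probe.

We now use Eq.~(\ref{eq:main}) with $A$ replaced by $\int dt\,\alpha(t)\,e^{-itK}Ae^{itK}$, where $\alpha\in C_0^\infty(\mathbb R)$. This multiplies $\mu_\pm$ by $\hat\alpha(\omega)$, and it multiplies the norms on the right side by at most $\sup|\hat\alpha|$. The functions $\hat\alpha$ are dense among the continuous functions vanishing at infinity. We therefore obtain a bound on the total variation,
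\be \label{eq:tv} \int e^{-\omega^2/2}\,\big|d\mu_--e^{-2\pi\omega}d\mu_+\big|\le C_N\rho^N\big(\|A\Omega\|+\|A^*\Omega\|\big).
\ee
For real $u$ and $A=\phi_\rho[u]$, the measures $\mu_-$ and $\mu_+$ give the excitation and de-excitation rates of a stationary detector with gap $\omega$. Thus \emph{for any local field, a stationary state that is regular at one point of the bifurcation surface obeys detailed balance at the Hawking temperature to all orders near that point.}

No better rate follows from these hypotheses. Take a free field $\phi_0$ in the Minkowski vacuum, which obeys detailed balance exactly. In $R$ add to it the classical field $a(s)\cos(t+\vartheta)$, where $\vartheta$ is an independent, uniformly distributed phase and $a\ge0$ is smooth and vanishes to infinite order at $s=0$. Extended by zero, this term is smooth. The sum is therefore local, stationary and regular. For $u\ge0$ supported in $|t|<1$ and $A=\phi_\rho[u]$, both $\mu_+$ and $\mu_-$ acquire at $\omega=1$ the same point mass,
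\[ \frac14\Big|\int dt\,dz\,u(t,z)\,a(\rho s)\,e^{it}\Big|^2 . \]
Given any negligible function of $\rho$, a sum of bumps on dyadic intervals provides an admissible $a$ for which this mass is larger. The defect in Eq.~(\ref{eq:tv}) can thus exceed any prescribed negligible function.

A linear field equation removes the defect altogether. Let $P\phi=0$ as before, with $P$ invariant under the flow. Fix $A$ and $\eta\in C_0^\infty(\mathbb R)$, and consider the distribution
\be D_\eta(h)=\big\langle\Phi(\bar h),\,\eta(-K)A\Omega\big\rangle-\big\langle A^*\Omega,\,\eta(K)e^{-2\pi K}\Phi(h)\big\rangle .
\ee
This is the integral of $\eta$ against $d\mu_--e^{-2\pi\omega}d\mu_+$, with $\phi(h)$ in place of $\phi_\rho[u]$. It satisfies $PD_\eta=0$. The flow multiplies $\eta$ by $e^{i\omega t}$, and $\partial_t$ multiplies it by $i\omega$.

Rescale $D_\eta$ by $\rho$ about any point of $S$ near $p$. By Eq.~(\ref{eq:tv}), on compact subsets of $R$ every $\partial_t^nD_\eta$ is $O(\rho^N)$ in a Sobolev norm whose negative order depends only on $N$. This holds uniformly along the flow. The rescaled operator $\rho^2P$ tends to $-s^{-2}\partial_t^2+\partial_s^2+s^{-1}\partial_s+\Delta_y$. Hence $\rho^2P+2s^{-2}\partial_t^2$ is uniformly elliptic on those sets, and it maps $\partial_t^nD_\eta$ to $2s^{-2}\partial_t^{n+2}D_\eta$. Iterating the interior elliptic estimate and undoing the rescaling, we find that all derivatives of $D_\eta$ in $t$, $s$ and $y$ are $O(s^N)$, uniformly in $t$. The same is true of the $x$-derivatives, because $e^{|t|}\le C/s$ in the chart. Setting $D_\eta$ to zero outside $R$ therefore gives a smooth solution near $p$.

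We can now use unique continuation from the edge of a wedge, as in Ref.~\cite{ik}. H\"ormander's theorem \cite{hor} states that a smooth solution which vanishes for $\psi>0$ vanishes near a point of $\psi=0$, provided that there $d\psi$ is not null and $\psi$ has a positive second derivative along every tangent null geodesic. Take $\psi=U-V+\lambda(U+V)^2$. Near $p$ the set $\psi>0$ lies outside $R$. The null vectors at $p$ tangent to $\psi=0$ have equal and nonzero $U$ and $V$ components, so the condition holds for large $\lambda$. Thus $D_\eta=0$ in $R$ near $p$.

Since $\eta$ has compact support, $D_\eta$ is entire along the orbits, and it vanishes on all orbits through this neighborhood. By Tataru's theorem \cite{tat}, a wave equation invariant under a timelike flow has unique continuation across every hypersurface ruled by the orbits. We conclude that
\be \label{eq:exact} d\mu_-=e^{-2\pi\omega}\,d\mu_+
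\ee
\emph{exactly}, for all test functions in the connected region adjoining $p$ from $R$ in which the Killing field is timelike. In contrast to Ref.~\cite{kw}, we needed neither a wedge reflection nor a quasifree state, and regularity was required at a single point.

The first example is the metric (\ref{eq:ds}). At a simple zero $r_i$ of $F$ it extends to a bifurcate Killing horizon with $\kappa=|F'(r_i)|/2$. A static observer has the proper time $\sqrt F\,\tau$ and therefore measures the temperature
\be T=\frac{|F'(r_i)|}{4\pi\sqrt{F(r)}},
\ee
in agreement with Ref.~\cite{pel}. In a stationary regular state this now holds for every mass and angular momentum. It holds to all orders for interacting fields, and exactly for linear ones. In particular, the potential dropped in Ref.~\cite{pel} leaves the Planck factor intact, however small $r_i$ may be; it affects only the response. For a nonextremal Kerr--Newman black hole the same results apply to the corotating Killing field. There is no conflict with the nonexistence theorem of Ref.~\cite{kw}, which concerns states that are regular everywhere.

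A black hole formed by collapse, symmetric or not, has no bifurcation surface and is covered by the results for a single horizon. For the trapping horizons of Ref.~\cite{kpv} one takes $U=0$ to be the outgoing null hypersurface through a symmetry sphere. The Kodama flow then contracts $U$, to leading order, at the rate given by the surface gravity of that sphere, and this fixes $\kappa$. The local Rindler horizons of Ref.~\cite{jac} are crossing horizons in our sense. Equations (\ref{eq:npt}) and (\ref{eq:det}) hold for them in every Hadamard state, whatever the curvature.

Finally, let us state what has not been shown. We have taken the field and the state as given, and have not constructed an interacting model. Our relations fix the ratio of fluctuations to response near the horizon. They do not determine the flux at infinity, which depends on the later propagation. Without a Killing field they do not say that the state is stationary, and $\kappa$ is then a property of the chosen clock. For nonstationary states at crossing horizons we assumed the expansion (\ref{eq:ope}), and we have verified it only for Hadamard states. Since it enters only through Eq.~(\ref{eq:key}), any other proof of that equation would extend the results for crossing horizons to further theories.

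\end{document}
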